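\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathbb J}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hi}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mul}{\mathrm{mul}}
\newcommand{\nm}{\mathrm n_-}
\newcommand{\nz}{\mathrm n_0}
\newcommand{\de}{\mathrm d}
\newcommand{\ind}[1]{\mathbf 1[#1]}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The Morse index theorem and its converse]{Focal points along Lorentzian geodesics: the Morse index theorem and its converse}
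\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be a Lorentzian geodesic carrying a timelike Jacobi field $\Y$. We show that its focal instants, its pseudo focal instants and the two associated Morse indices are governed by one nondecreasing angle and one finitely supported function. This gives an index theorem with no further assumption on $\Y$ or on the end manifolds. We then prove a converse: in every dimension $n\ge3$ we determine all the index and multiplicity functions that occur along spacelike geodesics, and we realize each of them in a globally hyperbolic static spacetime. In particular, conjugate instants in a static spacetime can form any compact subset of $\left]0,1\right]$ and can lower the Morse index. This disproves a conjecture of Javaloyes, Masiello and Piccione.
\end{abstract}

\maketitle

\section{Introduction}

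Along a Riemannian geodesic the conjugate points are isolated, and the Morse index counts them. Neither statement survives for spacelike Lorentzian geodesics. Helfer \cite{Hel} found a whole segment of conjugate points, and Piccione and Tausk \cite{PT03} proved that every compact subset of $\left]0,1\right]$ is the set of conjugate instants of some geodesic $\gamma:[0,1]\to M$. No symmetry is imposed in these examples, and a timelike Killing field has been expected to rule out such behavior.

Indeed, a timelike Killing field, or just a timelike Jacobi field $\Y$ along $\gamma$, restores a finite Morse index. Put $C(V)=g(V',\Y)-g(V,\Y')$. On the variations of $\gamma|_{[0,t]}$ for which $C(V)$ is constant, the index form has finite index $\mu(t)$. Giannoni, Masiello, Piccione and Tausk \cite{GMPT} proved that, for fixed nonconjugate endpoints, $\mu(t)$ is the Maslov index. They asked whether conjugate points can accumulate in this setting, and whether the index is the sum of the signatures of the conjugate points when these are isolated but degenerate. Javaloyes, Masiello and Piccione \cite{JMP} conjectured that in a stationary manifold conjugate points never accumulate, and that the Maslov index is their number counted with multiplicity; see also \cite[Section 5]{JP09}. They also report that the corresponding statement of Benci and Masiello \cite{BM} for static manifolds has a gap in its proof, but no known counterexample. Positive results are available for certain invariant metrics on Lie groups of low dimension \cite{JP06} and, along geodesics orthogonal to the Killing field, for the points focal to one of its orbits \cite{CJP}.

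The work closest to ours is \cite{JMP}, which studies the index $\mu_0(t)$ on the smaller space where $C(V)=0$. Its main theorem expresses $\mu_0$ as a number of \emph{pseudo focal} instants, under one assumption on $\Y$ and the initial manifold $\mathcal P$, and a second one on the final manifold $\mathcal Q$. The difference $\epsilon=\mu-\mu_0\in\{0,1\}$ is left undetermined there, as is the monotonicity of $\mu$.

\smallskip

Our first result, Theorem~\ref{thm:index}, computes both indices for arbitrary $\Y$ and arbitrary, possibly degenerate, $\mathcal P$. We attach to the Jacobi equation a continuous nondecreasing angle $\theta(t)$ and a finitely supported function $d(t)$. With $b(t)=\arctan\int_0^t|g(\Y,\Y)|^{-1}$, we prove that
\begin{align*}
\mu(t)&=\textstyle\sum_{s<t}d(s)+\#\{k\ge0: b(t)+k\pi<\theta(t)\},\\
\mu_0(t)&=\textstyle\sum_{s<t}d(s)+\#\{k\ge1: k\pi<\theta(t)\}.
\end{align*}
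This determines $\epsilon$ (Corollary~\ref{cor:pseudo}), and it extends to an arbitrary final manifold (Theorem~\ref{thm:two}). It also corrects a point in \cite{JMP}.\footnote{Statements and numbering of \cite{JMP} refer to the arXiv version dated April 18th, 2008.} For smooth data the pseudo focal instants may fill intervals, even under the hypotheses of that paper (Example~\ref{ex:interval}), so their multiplicities have to be replaced by the jumps of the multiplicities.

Our second result, Theorem~\ref{thm:converse}, is a converse. For spacelike $\gamma$ and nondegenerate $\mathcal P$, it lists all the possibilities for $\mu$, $\mu_0$ and the two multiplicity functions, in each dimension $n\ge3$. Every one of them occurs for a globally hyperbolic, geodesically complete, standard static metric on $\R^n$. For conjugate points the answer is simple (Corollary~\ref{cor:conj}). Apart from semicontinuity, the behavior near $t=0$ and a condition at points of maximal multiplicity, the only restriction is
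\[
\mu(s)+\mul(s)\le\mu(t)+1\qquad\text{for } s<t,
\]
where $\mul$ is the multiplicity. Thus both parts of the conjecture are false, already for static metrics, and the two questions of \cite{GMPT} are answered. An explicit counterexample is given in Example~\ref{ex:negative}. Appendix~\ref{app} shows that the counting statement also fails for static solutions of the vacuum Einstein equations.

\smallskip

The proof embeds the two index forms in a pencil of rank one perturbations of a single form. The angle $\theta$, an analogue of the Pr\"ufer angle, comes from integrating the index over the pencil. Section~\ref{sec:abstract} treats such pencils abstractly, Section~\ref{sec:reduction} reduces the index form to one of them, and Sections~\ref{sec:index} and~\ref{sec:distribution} contain the two main results. Several ideas come from earlier work. Nested domains are used as in \cite{JMP}. Focal intervals, and their count by jumps, are classical for constrained problems \cite{Hes,Mik}. The passage to two variable endpoints follows \cite{PT99,BMP}. We realize a differential system by a metric in the spirit of \cite{Hel}, and we prescribe conjugate instants as the zeros of a smooth function, as in \cite{PT03}.

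\section{An abstract index theorem for rank one pencils}\label{sec:abstract}

We write $\N=\{0,1,\dots\}$, and $\ind{\,\cdot\,}$ is $1$ or $0$ according as the enclosed statement is true or false. A bounded symmetric bilinear form $A$ on a real Hilbert space $H$ is \emph{essentially positive} if it is represented by a positive isomorphism plus a compact operator. Its index $\nm(A)$ and nullity $\nz(A)$ are then finite. The property is unaffected by passing to or from a closed subspace of finite codimension. Along a norm continuous family of such forms, $\nm$ is lower semicontinuous and $\nm+\nz$ is upper semicontinuous \cite[Section 2]{JMP}. In this section all forms are essentially positive, and $\perp$ refers to the form.

The first two lemmas are known; compare \cite{Hes,BMP,JMP}.

\begin{lemma}\label{lem:neg}
If $A$ is negative semidefinite on a subspace $X$ and $X\cap\Ker A=\{0\}$, then $\nm(A)\ge\dim X$.
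\end{lemma}
\begin{proof}
Let $H=H_-\oplus\Ker A\oplus H_+$ be the spectral splitting. A vector of $X\cap(\Ker A\oplus H_+)$ lies in $\Ker A$, so $X$ projects injectively to $H_-$.
\end{proof}

\begin{lemma}\label{lem:codim}
If $X\subset H$ is closed and has finite codimension, then
\[
\nm(A)=\nm(A|_X)+\nm(A|_{X^\perp})+\operatorname{codim}(X+X^\perp).
\]
\end{lemma}
\begin{proof}
Let $N=X\cap X^\perp$ and write $X=X_1\oplus N$ with $X_1$ closed. Then $H=X_1\oplus H'$, where $H'=X_1^\perp$ is finite dimensional, and $X^\perp=H'\cap N^\perp$. Let $N_2$ be a complement of $X^\perp$ in $H'$. Its dimension is $k=\operatorname{codim}(X+X^\perp)$, and it is paired nondegenerately with some $k$-dimensional subspace $N_1\subset N$. Since $N_1$ is isotropic, $A$ is nondegenerate of index $k$ on $N_1\oplus N_2$. Let $H''$ be the orthogonal complement of $N_1\oplus N_2$ in $H'$. Counting dimensions gives $X^\perp=H'\cap N_1^\perp=N_1\oplus H''$, so $\nm(A|_{H''})=\nm(A|_{X^\perp})$. Now add the indices on $X_1$, $N_1\oplus N_2$ and $H''$.
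\end{proof}

Given a bounded linear functional $e$ on $H$, set
\[
A^\vartheta=A-(\cot\vartheta)\,e\otimes e\quad(0<\vartheta<\pi),\qquad A^\pi=A|_{\Ker e},
\]
\[
Z=\Ker A\cap\Ker e,\qquad L=\{(\lambda,e(V)):A(V,\cdot)=\lambda e\}\subset\R^2.
\]
The subspace $L$ is a line. Indeed, any two of its elements satisfy $\lambda_1e(V_2)=A(V_1,V_2)=\lambda_2e(V_1)$. Moreover $L\neq\{0\}$, because either $e$ is nonzero on $\Ker A$, or the equation $A(V,\cdot)=e$ is solvable. Write $L=\R(\cos\alpha,\sin\alpha)$, with $\alpha=0$ if $e=0$ and $\alpha\in\left]0,\pi\right]$ otherwise.

\begin{lemma}\label{lem:pencil}
For every $\vartheta\in\left]0,\pi\right]$,
\[
\nm(A^\vartheta)=\nm(A^\pi)+\ind{\vartheta<\alpha},\qquad \nz(A^\vartheta)=\dim Z+\ind{\vartheta=\alpha}.
\]
\end{lemma}
\begin{proof}
We may assume $e\ne0$. Let $\X=\{V:A(V,\cdot)\in\R e\}$. The map $V\mapsto(\lambda,e(V))$ sends $\X$ onto $L$ with kernel $Z$, and $\Ker A^\vartheta$ is the preimage of $\R(\cos\vartheta,\sin\vartheta)$. This gives the nullity.

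For $\vartheta<\pi$, the $A^\vartheta$-orthogonal complement of $\Ker e$ is $\X$. If $\alpha<\pi$, then $\Ker e+\X=H$, and $A^\vartheta=(\cot\alpha-\cot\vartheta)\,e\otimes e$ on $\X$. If $\alpha=\pi$, then $\X\subset\Ker e$ and $A^\vartheta$ vanishes on $\X$. In both cases Lemma~\ref{lem:codim} gives the index.
\end{proof}

\begin{proposition}\label{prop:abstract}
Let $(A_t,e_t)$, $t\in\left]0,1\right]$, be a norm continuous family, with associated objects $Z_t$, $L_t$, $\alpha_t$. Assume that:
\begin{enumerate}
\item for $s<t$ there is an injective linear map $\varphi:H\to H$ with $\varphi^*A_t=A_s$, $e_t\circ\varphi=e_s$ and $\varphi(Z_s)\cap\Ker A_t^\vartheta=\{0\}$ for all $\vartheta\in\left]0,\pi\right]$;
\item for some $\vartheta_0<\pi$, the form $A_t^{\vartheta_0}$ is positive definite for all small $t$.
\end{enumerate}
Then $d(t)=\dim Z_t$ has finite support. There is a continuous nondecreasing function $\theta\ge0$, with $\theta<\pi$ near $0$ and $L_t=\R(\cos\theta(t),\sin\theta(t))$, such that for all $\vartheta\in\left]0,\pi\right]$
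\begin{align*}
\nm(A_t^\vartheta)&=\textstyle\sum_{s<t}d(s)+\#\{k\in\N:\vartheta+k\pi<\theta(t)\},\\
\nz(A_t^\vartheta)&=d(t)+\ind{\theta(t)-\vartheta\in\pi\N}.
\end{align*}
Moreover, $\theta(t)=0$ if and only if $e_t=0$.
\end{proposition}
\begin{proof}
Let $s<t$ and let $X$ be a maximal negative subspace for $A_s^\vartheta$. The quadratic form of $A_t^\vartheta$ is nonpositive on $\varphi(X\oplus Z_s)$, and vanishes there only on $\varphi(Z_s)$. By (1) and Lemma~\ref{lem:neg},
\begin{equation}\label{eq:jump}
\nm(A_t^\vartheta)\ge\nm(A_s^\vartheta)+d(s).
\end{equation}
Hence $d$ has finite support, and with $h(t)=\sum_{s<t}d(s)$ the integer $j(t)=\nm(A_t^\pi)-h(t)$ is nonnegative.

Put $\Theta(t)=\pi\,\nm(A_t^\pi)+\alpha_t$. Lemma~\ref{lem:pencil} gives
\[
\Theta(t)=\int_0^\pi\nm(A_t^\vartheta)\,\de\vartheta,\qquad
\Theta(t)+\pi d(t)=\int_0^\pi(\nm+\nz)(A_t^\vartheta)\,\de\vartheta.
\]
The integrands are uniformly bounded, by \eqref{eq:jump} and Lemma~\ref{lem:pencil}. By Fatou's lemma, $\Theta$ is lower semicontinuous and $\Theta+\pi d$ is upper semicontinuous. Also, \eqref{eq:jump} gives $\Theta(t)\ge\Theta(s)+\pi d(s)$ for $s<t$. So $\Theta$ is nondecreasing and left continuous, with right limit $\Theta(s)+\pi d(s)$ at each $s<1$. Therefore
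\[
\theta=\Theta-\pi h=\pi j+\alpha
\]
is continuous and nondecreasing. By (2) and Lemma~\ref{lem:pencil}, $\theta(t)=\alpha_t<\vartheta_0$ for small $t$.

If $e_t\ne0$, then $\alpha_t\in\left]0,\pi\right]$, so $\theta(t)>0$ and the two formulas restate Lemma~\ref{lem:pencil}. If $e_t=0$, then $e_s=0$ for all $s\le t$. Thus $\theta$ takes values in $\pi\N$ on $\left]0,t\right]$, which forces $\theta(t)=j(t)=0$, and the formulas hold again.
\end{proof}

\section{Pseudo focal points and the reduced index form}\label{sec:reduction}

\subsection{The geometrical setup}
Let $\gamma:[0,1]\to M$ be a geodesic in a smooth $n$-dimensional Lorentzian manifold $(M,g)$, and let $\Y$ be a timelike Jacobi field along it. We write the Jacobi equation as $J''=RJ$, where $RV=R(\dot\gamma,V)\dot\gamma$. Let $\mathcal P$ be a submanifold orthogonal to $\gamma$ at $\gamma(0)$, with tangent space $P$ and second fundamental form $S:P\times P\to\R$ in the direction $\dot\gamma(0)$. We allow $g|_P$ to be degenerate. For $H^1$ fields with initial value in $P$, the index form is
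\[
I_t(V,W)=\int_0^t\big[g(V',W')+g(RV,W)\big]\,\de s-S\big(V(0),W(0)\big).
\]
Let $\J$ be the $n$-dimensional space of \emph{$\mathcal P$-Jacobi fields}, that is, Jacobi fields with $J(0)\in P$ and $g(J'(0),\cdot)+S(J(0),\cdot)=0$ on $P$. The focal multiplicity of $t$ is $\mul(t)=\dim\{J\in\J:J(t)=0\}$. Set
\[
\beta=-g(\Y,\Y),\qquad B(t)=\int_0^t\frac{\de s}{\beta},\qquad b=\arctan B.
\]
Recall that $C(V)=g(V',\Y)-g(V,\Y')$. When this function is constant, as it is for Jacobi fields, we denote it by $C_V$.

Let $\Hi_*(t)$ be the space of $H^1$ fields along $\gamma|_{[0,t]}$ with $V(0)\in P$, $V(t)=0$ and $C(V)$ constant. Let $\Hi_0(t)$ be its subspace $C_V=0$. We denote by $\mu(t)$ and $\mu_0(t)$ the indices of $I_t$ on these two spaces.

For a function $\phi\in H^1$ with $\phi(0)=0$, one has $C(\phi\Y)=-\beta\phi'$, and integration by parts gives
\begin{equation}\label{eq:phiY}
I_t(V,\phi\Y)=\int_0^t\phi'\,C(V)\,\de s+\phi(t)\,g\big(V(t),\Y'(t)\big).
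\end{equation}

\begin{definition}
The \emph{pseudo Jacobi fields} are the fields $\tilde J=J+C_JB\Y$ with $J\in\J$. We denote by $\mul_0(t)$ the dimension of the space of restrictions to $[0,t]$ of the pseudo Jacobi fields that vanish at $t$. The instant $t$ is \emph{pseudo focal} if $\mul_0(t)>0$.
\end{definition}

These fields satisfy
\begin{equation}\label{eq:pseudo}
C(\tilde J)=0,\qquad \tilde J''-R\tilde J=C_J\,(B''\Y+2B'\Y').
\end{equation}
These are the equations of \cite[Definition 3.10]{JMP}. Our initial conditions are normalized so that $\mul_0(t)$ is always the nullity of $I_t$ on $\Hi_0(t)$; see Proposition~\ref{prop:kernel}.

\subsection{A normal form}
Choose an orthonormal frame $E_1,\dots,E_{n-1}$ of $\Y^\perp$ that is parallel for the projected connection. Then $E_i'=\frac12a_i\Y$ for a smooth curve $a$ in $\R^{n-1}$, and
\[
g(\Y',E_i)=\tfrac12\beta a_i,\qquad B''\Y+2B'\Y'=\textstyle\sum a_iE_i.
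\]
In particular, $a$ vanishes exactly where $\Y$ and $\Y'$ are proportional.

Let $\mathcal V(t)$ be the space of $H^1$ fields along $\gamma|_{[0,t]}$ with $V(0)\in P$ and $V(t)\in\R\Y(t)$. On it define $e_t$ and $A_t$ by
\[
V(t)=e_t(V)\Y(t),\qquad A_t=I_t-g\big(\Y'(t),\Y(t)\big)\,e_t\otimes e_t.
\]

\begin{lemma}\label{lem:normal}
There are a smooth curve $K$ of symmetric matrices and a quadratic form $\Sigma$ on $P$ such that, for $V=f\Y+\sum w_iE_i\in\mathcal V(t)$,
\begin{gather*}
C(V)=-\beta\big(f'+\langle a,w\rangle\big),\\
A_t(V,V)=\int_0^t\big[|w'|^2+\langle Kw,w\rangle-\beta^{-1}C(V)^2\big]\,\de s+\Sigma\big(V(0)\big).
\end{gather*}
\end{lemma}
\begin{proof}
Put $W=\sum w_iE_i$. Then $V'=f\Y'+X$, where $X=(f'+\frac12\langle a,w\rangle)\Y+\sum w_i'E_i$. This gives $C(V)$. Since $\Y''=R\Y$, the integrand of $I_t(V,V)$ equals
\[
\big(f^2g(\Y',\Y)+2fg(\Y',W)\big)'+g(X,X)-2f'g(\Y',W)+g(RW,W).
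\]
The two middle terms add up to $|w'|^2-\beta(f'+\langle a,w\rangle)^2+\frac34\beta\langle a,w\rangle^2$. Take $\langle Kw,w\rangle=g(RW,W)+\frac34\beta\langle a,w\rangle^2$, and collect in $\Sigma$ the boundary terms at $0$.
\end{proof}

\subsection{The kernels of the reduced forms}
Let $\E(t)=\{V\in\mathcal V(t):C(V)=0\}$. The notation $A_t^\vartheta$, $Z_t$, $L_t$ of Section~\ref{sec:abstract} will refer to the restrictions of $A_t$ and $e_t$ to $\E(t)$. Note that $\Ker e_t=\Hi_0(t)$ and that $A_t^\pi=I_t|_{\Hi_0(t)}$.

\begin{proposition}\label{prop:kernel}
\begin{enumerate}
\item A field $V\in\E(t)$ satisfies $A_t(V,\cdot)=\lambda e_t$ on $\E(t)$ if and only if $V=\tilde J|_{[0,t]}$ for some $J\in\J$ with $C_J=\lambda$.
\item The map $V\mapsto V+C_VB\Y$ is an isomorphism $\Hi_*(t)\to\E(t)$ that carries $I_t$ to $A_t^{b(t)}$.
\item The nullities of $A_t^{b(t)}$ and $A_t^\pi$ are $\mul(t)$ and $\mul_0(t)$.
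\end{enumerate}
\end{proposition}
\begin{proof}
We have $\mathcal V(t)=\E(t)\oplus\{\phi\Y:\phi(0)=0\}$. By \eqref{eq:phiY}, $A_t(V,\phi\Y)=\int_0^t\phi'C(V)$ on $\mathcal V(t)$, so this splitting is $A_t$-orthogonal.

(1) The field $J=V-\lambda B\Y$ has $C(J)=\lambda$, hence $A_t(J,\phi\Y)=\lambda e_t(\phi\Y)$. So the condition on $V$ is equivalent to $A_t(J,\cdot)=\lambda e_t$ on all of $\mathcal V(t)$. Testing with fields that vanish at $t$ shows that $J$ is then a $\mathcal P$-Jacobi field. Conversely, integration by parts gives $A_t(J,\cdot)=C_Je_t$ for every $J\in\J$ with $J(t)\in\R\Y(t)$.

(2) Let $W=V+C_VB\Y$. Then $e_t(W)=C_VB(t)$, so the inverse map is $W\mapsto W-e_t(W)B\Y/B(t)$. By orthogonality,
\[
I_t(V,V)=A_t(W,W)-C_V^2B(t)=A_t(W,W)-e_t(W)^2/B(t).
\]

(3) By (1), $\Ker A_t^{b(t)}$ consists of the fields $\tilde J\in\E(t)$ with $e_t(\tilde J)=C_JB(t)$, that is, with $J(t)=0$. By (2), $J\mapsto\tilde J$ is injective on these. Also by (1), $\Ker A_t^\pi$ consists of the fields $\tilde J$ that vanish at $t$.
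\end{proof}

Part (1) expresses $d(t)=\dim Z_t$ and $L_t$ in terms of Jacobi fields:
\begin{equation}\label{eq:dL}
\begin{aligned}
d(t)&=\dim\{J\in\J:\ J(t)=0,\ C_J=0\},\\
L_t&=\big\{\big(C_J,\ r+C_JB(t)\big):\ J\in\J,\ J(t)=r\Y(t)\big\}.
\end{aligned}
\end{equation}
As before, we write $h(t)=\sum_{s<t}d(s)$.

\section{The Morse index theorem}\label{sec:index}

\subsection{Fixed final endpoint}

\begin{theorem}\label{thm:index}
Let $\gamma$, $\Y$ and $\mathcal P$ be arbitrary. Then $d$ has finite support, and there is a unique continuous function $\theta:\left]0,1\right]\to\left[0,\infty\right[$ with $L_t=\R(\cos\theta(t),\sin\theta(t))$ and $\theta<\pi$ near $0$. It is nondecreasing, and at every $t\in\left]0,1\right]$
\begin{equation}\label{eq:main}
\begin{aligned}
\mu&=h+\#\{k\in\N:b+k\pi<\theta\},&\quad \mul&=d+\ind{\theta-b\in\pi\N},\\
\mu_0&=h+\#\{k\in\N:\pi+k\pi<\theta\},&\quad \mul_0&=d+\ind{\theta-\pi\in\pi\N}.
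\end{aligned}
\end{equation}
Moreover, $\theta(t)=0$ if and only if $\Y(0)\perp P$ and $a\equiv0$ on $[0,t]$.
\end{theorem}
\begin{proof}
A field in $\E(t)$ is determined by $f_0=f(0)$ and $w$, because $f'=-\langle a,w\rangle$. After rescaling $[0,t]$ to $[0,1]$, the space $\E(t)$ becomes the fixed Hilbert space
\[
H=\big\{(f_0,w)\in\R\times H^1([0,1];\R^{n-1}):\ w(1)=0,\ f_0\Y(0)+\textstyle\sum w_i(0)E_i(0)\in P\big\},
\]
and
\begin{equation}\label{eq:rescaled}
\begin{aligned}
A_t(V,V)&=\int_0^1\big[t^{-1}|w'|^2+t\langle K(ts)w,w\rangle\big]\,\de s+\Sigma\big(V(0)\big),\\
e_t(V)&=f_0-t\int_0^1\langle a(ts),w\rangle\,\de s.
\end{aligned}
\end{equation}
This is a norm continuous family, and each $A_t$ is essentially positive. Clearly $e_t=0$ if and only if $a\equiv0$ on $[0,t]$ and $f_0=0$ on $H$. The last condition means $\Y(0)\perp P$.

We check the hypotheses of Proposition~\ref{prop:abstract}. For $s<t$, let $\varphi$ extend $V\in\E(s)$ by $e_s(V)\Y$ on $[s,t]$. By Lemma~\ref{lem:normal}, $\varphi$ preserves the form and the functional. A nonzero $J\in Z_s$ has $J'(s)\ne0$, so $\varphi(J)$ has a corner at $s$. The elements of $\Ker A_t^\vartheta$ are smooth by Proposition~\ref{prop:kernel}(1). This proves hypothesis (1).

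Next, $\|w\|_\infty^2\le\int|w'|^2$ and $|f_0|\le|e_t(V)|+\|a\|_\infty\|w\|_\infty$. Hence, for a constant $\kappa$ independent of $t$,
\[
A_t(V,V)+(\kappa+1)e_t(V)^2\ge(t^{-1}-\kappa)\int_0^1|w'|^2\,\de s+e_t(V)^2,
\]
which proves hypothesis (2). Now apply Proposition~\ref{prop:abstract} with $\vartheta=b(t)$ and $\vartheta=\pi$, and use Proposition~\ref{prop:kernel}.
\end{proof}

\begin{corollary}\label{cor:pseudo}
\begin{enumerate}
\item The pseudo focal instants form a finite union of points and compact intervals, and
\[
\mu_0(t)=\sum_{0<s<t}\big(\mul_0(s)-\mul_0(s^+)\big),
\]
where $\mul_0(s^+)$ is the right limit.
\item If $a$ vanishes identically, or vanishes on no open interval, then the pseudo focal instants are finite in number and $\mu_0(t)=\sum_{0<s<t}\mul_0(s)$. This covers all real analytic data.
\item The difference $\epsilon(t)=\mu(t)-\mu_0(t)$ is $0$ if $\theta(t)=0$, or if some $J\in\J$ satisfies
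\[
C_J=1,\qquad J(t)=-r\Y(t)\quad\text{with }0\le r<B(t).
\]
In all other cases $\epsilon(t)=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The nonempty sets $\theta^{-1}(k\pi)$, $k\ge1$, are finitely many points or compact intervals. By \eqref{eq:main}, $\mul_0(s)-\mul_0(s^+)$ is $d(s)+1$ if $s<1$ is the maximum of one of them, and $d(s)$ otherwise.

(2) Suppose that $\theta=k\pi$ on $[s,t]$, with $k\ge1$ and $s<t$. Shrinking the interval, we may assume that $d=0$ on it, so that $\mu_0(s)=\mu_0(t)$. Take a nonzero $V\in\Ker A_s^\pi$ and extend it by zero. The extension lies in $\Ker A_t^\pi$. Otherwise Lemma~\ref{lem:neg}, applied to its span together with an extended maximal negative subspace, would give $\mu_0(t)>\mu_0(s)$. So some $\tilde J$ vanishes on $[s,t]$ but not on $[0,s]$, and it cannot be a Jacobi field. By \eqref{eq:pseudo}, $C_J\ne0$, $a\not\equiv0$, and $a=0$ on $[s,t]$. This contradicts the assumption.

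(3) By \eqref{eq:main}, $\epsilon(t)=0$ exactly when $\theta(t)=0$ or $0<\tan\theta(t)\le B(t)$. Now use \eqref{eq:dL}.
\end{proof}

\subsection{Two variable endpoints}
Let $\mathcal Q$ be any submanifold orthogonal to $\gamma$ at $\gamma(1)$, with tangent space $Q$ and second fundamental form $S^Q$. The index form becomes $I^Q(V,W)=I_1(V,W)+S^Q(V(1),W(1))$. For $\bullet\in\{*,0\}$, define $\Hi^Q_\bullet$ like $\Hi_\bullet(1)$, but with $V(1)\in Q$. Put $\mu_*=\mu$ and
\[
\X_*=\{J:J\in\J,\ J(1)\in Q\},\qquad \X_0=\{\tilde J:J\in\J,\ \tilde J(1)\in Q\}.
\]
By integration by parts and \eqref{eq:phiY}, the restrictions $F_\bullet$ of $I^Q$ to these finite dimensional spaces are
\begin{align*}
F_*(J_1,J_2)&=\big[g(J_1',J_2)+S^Q(J_1,J_2)\big]_{t=1},\\
F_0(\tilde J_1,\tilde J_2)&=\big[g(J_1'+C_{J_1}B\Y',\tilde J_2)+S^Q(\tilde J_1,\tilde J_2)\big]_{t=1}.
\end{align*}
Finally, let $Q_*=Q$. Let $Q_0=Q$ if $\theta(1)>0$, and $Q_0=Q\cap\Y(1)^\perp$ if $\theta(1)=0$.

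\begin{theorem}\label{thm:two}
For arbitrary $\gamma$, $\Y$, $\mathcal P$, $\mathcal Q$ and for $\bullet\in\{*,0\}$,
\[
\nm\big(I^Q|_{\Hi_\bullet^Q}\big)=\mu_\bullet(1)+\nm(F_\bullet)+\dim Q_\bullet-\dim\{X(1):X\in\X_\bullet\}.
\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:codim} to the subspace $\Hi_\bullet(1)$ of $\Hi_\bullet^Q$. It suffices to show that evaluation at $1$ maps $\Hi^Q_\bullet$ onto $Q_\bullet$, and that the orthogonal complement of $\Hi_\bullet(1)$ is $\X_\bullet$.

Any field can be given a constant $C$ by adding a field $\phi\Y$ with $\phi(0)=\phi(1)=0$. So $\Hi_*^Q$ is mapped onto $Q$. If $\theta(1)>0$, then $e_1\ne0$, so $C$ is not identically zero on $\Hi_*(1)$, and $\Hi_0^Q$ is also mapped onto $Q$. If $\theta(1)=0$, then $a=0$ and $f(0)=0$, so $C(V)=0$ means $f\equiv0$. The image is then $Q\cap\Y(1)^\perp$.

Let $V\in\Hi_\bullet^Q$ be orthogonal to $\Hi_\bullet(1)$. There is a number $\lambda$, equal to $0$ if $\bullet=*$, such that
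\[
I_1(V,W)=\lambda B(1)C_W=\lambda I_1(B\Y,W)\qquad\text{for all }W\in\Hi_*(1).
\]
Thus $J=V-\lambda B\Y$ is orthogonal to $\Hi_*(1)$. Since $C(J)$ is constant, \eqref{eq:phiY} shows that $J$ is also orthogonal to the fields $\phi\Y$ with $\phi(0)=\phi(1)=0$. Hence it is orthogonal to all fields that start in $P$ and vanish at $1$, that is, $J\in\J$. If $\bullet=0$, then $C_J=\lambda$ and $V=\tilde J$. So $V\in\X_\bullet$, and the same identities give the opposite inclusion.
\end{proof}

Under the assumption on $\mathcal Q$ made in \cite[Theorem 4.9]{JMP}, the last two terms cancel.

\section{The distribution of focal and pseudo focal points}\label{sec:distribution}

\subsection{Model spacetimes}
Fix $n\ge3$ and put $m=n-2$. Fix also $\iota\in\{0,1\}$ and $p\in\{0,\dots,m\}$; these will be the numbers of negative and positive squares of $g|_P$. Let $\psi_0=0$ if $\iota=0$, and let $\psi_0>0$ if $\iota=1$. In this section $K$ and $a$ are arbitrary smooth curves on $[0,1]$, of symmetric $m\times m$ matrices and of vectors in $\R^m$.

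For $0\le c<1$ and $(x,y,\tau)\in\R\times\R^m\times\R$, consider
\begin{multline}\label{eq:model}
g_c=\big(1+\langle K(x)y,y\rangle-\langle a(x),y\rangle^2\big)\de x^2+|\de y|^2\\
-2\big(c+\langle a(x),y\rangle\big)\de x\,\de\tau-(1-c^2)N\,\de\tau^2,
\end{multline}
where $N=1$ if $c=0$, and $N=1+\langle a(x),y\rangle/c$ if $c>0$. To define the metric on all of $\R^n$, extend $K$ and $a$ with compact support in $x$, and multiply them by a cutoff function of $y$ that equals $1$ near $y=0$. We take its support so small that $N$ and the coefficient $g_{xx}$ of $\de x^2$ lie in $[\frac12,\frac32]$. Then $g_c$ is Lorentzian and $\Y=\partial_\tau$ is a timelike Killing field.

For $c>0$, the coordinate $\tau_1=\tau+cx/(1-c^2)$ gives
\[
g_c=\Big(g_{xx}+\frac{c^2N}{1-c^2}\Big)\de x^2+|\de y|^2-(1-c^2)N\,\de\tau_1^2 .
\]
This metric is standard static, and its coefficients are constant outside a compact set of $(x,y)$. Hence it is globally hyperbolic and geodesically complete.

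Let $\gamma(t)=(t,0,0)$. Let $\mathcal P$ be defined by $y_j=0$ for $j>p$, together with
\[
x=\tau=0\quad\text{if }\iota=0,\qquad\qquad x=c\tau-\tau^2/(2\psi_0)\quad\text{if }\iota=1.
\]

\begin{lemma}\label{lem:model}
The curve $\gamma$ is a spacelike geodesic orthogonal to $\mathcal P$, and $g_c|_P$ is nondegenerate with $\iota$ negative and $p$ positive squares. The functions $\mu,\mul,\mu_0,\mul_0$ do not depend on $c$. For $c=0$ one has $B(t)=t$, and the $\mathcal P$-Jacobi fields $J=(u,w,f)$ are the solutions of
\begin{equation}\label{eq:modeljacobi}
u''=0,\qquad w''=Kw+C_Ja,\qquad f'=-\langle a,w\rangle-C_J
\end{equation}
with $u(0)=0$, $f(0)=\psi_0C_J$, $w_j'(0)=0$ for $j\le p$, and $w_j(0)=0$ for $j>p$.
\end{lemma}
\begin{proof}
Along $\gamma$ the metric is $(\de x-c\,\de\tau)^2+|\de y|^2-\de\tau^2$, which gives the assertions on $P$. For a nearby curve $\zeta=\gamma+(\sigma,w,f)$, put $u=\sigma-cf$. Then
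\begin{align*}
g_c(\dot\zeta,\dot\zeta)&=1+2u'+u'^2+|w'|^2+\langle Kw,w\rangle-\big(f'+\langle a,w\rangle\big)^2+O(3),\\
g_c(\dot\zeta,\Y)&=-c-cu'-f'-\langle a,w\rangle+O(2),
\end{align*}
where $O(k)$ denotes terms of order $k$ in the displacement and its derivative. The linear term $2u'$ is a derivative, so $\gamma$ is a geodesic. For curves from $\mathcal P$ to $\gamma(t)$, this term contributes $-2u(0)$ to the energy, which is $f(0)^2/\psi_0$ if $\iota=1$ and $0$ if $\iota=0$. Also, $C$ is the linearization of $g_c(\dot\zeta,\Y)$. Therefore, for variational fields that start in $P$ and vanish at $t$,
\begin{equation}\label{eq:modelform}
\begin{aligned}
C(V)&=-cu'-f'-\langle a,w\rangle,\\
I_t(V,V)&=\int_0^t\big[u'^2+|w'|^2+\langle Kw,w\rangle-(f'+\langle a,w\rangle)^2\big]\,\de s+f(0)^2/\psi_0,
\end{aligned}
\end{equation}
where the last term is omitted if $\iota=0$. For $c=0$, the Euler--Lagrange equations and natural boundary conditions of this form are the ones stated.

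On $\Hi_*(t)$ we have $u(0)=u(t)=0$, hence $\int(f'+\langle a,w\rangle)^2=C_V^2t+c^2\int u'^2$. So $(u,w,f)\mapsto(\sqrt{1-c^2}\,u,w,f+cu)$ maps the space $\Hi_*(t)$ of $g_c$ onto that of $g_0$, preserving $C$ and $I_t$. The four functions are indices and nullities of $I_t$ on $\Hi_*(t)$ and $\Hi_0(t)$, so they agree.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $c=0$, $K=\operatorname{diag}(K_1,\dots,K_m)$ and $a=(a_1,0,\dots,0)$. Let $U_j$ solve $U_j''=K_jU_j$, with $(U_j,U_j')(0)$ equal to $(1,0)$ for $j\le p$ and to $(0,1)$ for $j>p$. Put $z(t)=\int_0^tU_1a_1$. Then
\[
d(t)=\ind{U_1(t)=z(t)=0}+\#\{j\ge2:U_j(t)=0\}.
\]
Suppose that $\psi$ is smooth on $[0,1]$ except for simple poles at some positive zeros of $U_1$, and that $\psi(0)=\psi_0$ and $\psi'=z^2/U_1^2$. Then $\tan\theta=\psi$ away from the zeros of $U_1$.
\end{lemma}
\begin{proof}
The $\mathcal P$-Jacobi fields with $C_J=0$ are given by $u=c_0t$, $w_j=c_jU_j$ and $f=-c_1z$, with constants $c_j$. This gives $d$.

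Now let $C_J=1$ and put $\tilde f=f+t$. By \eqref{eq:modeljacobi}, $U_1w_1'-U_1'w_1=z$ and $\tilde f'=-a_1w_1$. It follows that
\[
D=\tilde f+zw_1/U_1-\psi
\]
has zero derivative where $U_1\ne0$. Near a zero $t_0$ of $U_1$, the function $(t-t_0)D$ is smooth, so $D$ has the same value on both sides of $t_0$. Since $z/U_1\to0$ as $t\to0$, this value is $f(0)-\psi_0=0$. If $U_1(t)\ne0$, choose $J$ with $u=0$, $w_j=0$ for $j\ge2$, and $w_1(t)=0$. Then $(1,\psi(t))=(1,\tilde f(t))\in L_t$ by \eqref{eq:dL}.
\end{proof}

For later use, suppose in this lemma that $m=1$, $U_1(t)\neq0$ and $\psi(t)=t$. Then $t$ is focal, and the field $J$ with $J(t)=0$ and $C_J=1$ satisfies
\begin{equation}\label{eq:signature}
g\big(J'(t),J'(t)\big)=w_1'(t)^2-1=\psi'(t)-1.
\end{equation}
The sign of this number is the \emph{signature} of the focal point.

\begin{example}\label{ex:negative}
Take $m=1$, $p=\iota=0$, $K=0$ and $a(t)=\sqrt2\sin t$. We work on $[0,3\pi/2]$, since the length of the interval plays no role. Then $U_1=t$, $z=\sqrt2(\sin t-t\cos t)$, $d=0$ and
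\[
\psi(t)-t=\frac{\sin t}{t}\,(t\cos t-2\sin t).
\]
There are exactly two conjugate instants, both simple: $\pi$, and the root $t_1\in\left]\pi,3\pi/2\right[$ of $2\tan t=t$. By Theorem~\ref{thm:index}, $\mu=1$ on $\left]\pi,t_1\right[$ and $\mu=0$ elsewhere. By \eqref{eq:signature}, the instant $t_1$ has signature $-1$, because $\psi'(t_1)=\frac12\cos^2t_1$. The geodesic thus has two conjugate points and Maslov index zero. Near $\gamma$, the metric $g_0$ is
\[
\de x^2+\de y^2-\big(\de\tau+\sqrt2\,y\sin x\,\de x\big)^2,
\]
and $\gamma$ is orthogonal to the Killing field. Any $c>0$ gives a static example.
\end{example}

\begin{example}\label{ex:interval}
Take $m=1$ and $c=p=\iota=0$. Choose a smooth function $w$ with $w(0)=0$, $w''(0)\ne0$ and $w=0$ on $[\frac12,1]$. Let $K$ be the constant $-\int w'^2/\int w^2$, and let $a=w''-Kw$. Then $\int_0^1aw=0$, so the pseudo Jacobi field $(0,w,-\int_0^taw)$ vanishes on $[\frac12,1]$. Every instant of this interval is therefore pseudo focal. On the other hand $a(0)\ne0$, so $\Y(0)$ and $\Y'(0)$ are independent, and $\Y$ is admissible in the sense of \cite{JMP}. Thus the finiteness asserted in \cite[Corollary 4.10]{JMP} needs a further hypothesis, such as that of Corollary~\ref{cor:pseudo}(2).
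\end{example}

\subsection{The converse of the index theorem}
Only the position of $\theta$ relative to the levels $b+k\pi$ and $(k+1)\pi$ matters in \eqref{eq:main}. We move these levels to $k$ and $k+\frac12$.

\begin{definition}
A \emph{pattern} consists of a finitely supported function $d:\left]0,1\right]\to\{0,\dots,n-2\}$ and a continuous function $\chi:[0,1]\to\left]-\frac12,\infty\right[$ such that:
\begin{itemize}
\item[(P1)] $\chi(0)\in\left]-\frac12,0\right[$ if $\iota=0$, and $\chi(0)\in\left]0,\frac12\right[$ if $\iota=1$;
\item[(P2)] $\sgn(\chi-k-\frac12)$ is nondecreasing for each $k\in\N$;
\item[(P3)] if $d(t_0)=n-2$ and $\chi(t_0)\in\N$, then $\sgn(\chi(t)-\chi(t_0))=\sgn(t_0-t)$ for $t$ near $t_0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:converse}
Fix $n\ge3$, $\iota\in\{0,1\}$ and $0\le p\le n-2$. For four functions $\mu,\mul,\mu_0,\mul_0:\left]0,1\right]\to\N$, the following are equivalent.
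\begin{itemize}
\item[(a)] They are the index and multiplicity functions of a spacelike geodesic in an $n$-dimensional Lorentzian manifold, relative to a timelike Jacobi field $\Y$ and to a nondegenerate $\mathcal P$ of dimension $p+\iota$ and index $\iota$.
\item[(b)] The same holds for a globally hyperbolic, geodesically complete, standard static metric on $\R^n$, with $\Y$ its static Killing field.
\item[(c)] For some pattern $(d,\chi)$, with $h(t)=\sum_{s<t}d(s)$,
\begin{equation}\label{eq:pattern}
\begin{aligned}
\mu&=h+\lceil\chi\rceil,&\qquad\mul&=d+\ind{\chi\in\N},\\
\mu_0&=h+\lceil\chi-\tfrac12\rceil,&\qquad\mul_0&=d+\ind{\chi-\tfrac12\in\N}.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (b) implies (a). Observe that \eqref{eq:main} and \eqref{eq:pattern} give the same functions whenever, on $\left]0,1\right]$ and for all $k\in\N$,
\begin{equation}\label{eq:signs}
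\sgn(\theta-b-k\pi)=\sgn(\chi-k),\qquad \sgn(\theta-\pi-k\pi)=\sgn(\chi-k-\tfrac12).
\end{equation}

\smallskip
\emph{Proof that \textup{(a)} implies \textup{(c)}.}
Let $\chi(t)$ be the image of $\theta(t)$ under the piecewise affine map with nodes $0\mapsto-\frac14$, $b(t)+k\pi\mapsto k$ and $\pi+k\pi\mapsto k+\frac12$. Then $\chi$ is continuous on $\left]0,1\right]$ and \eqref{eq:signs} holds. Condition (P2) follows from the monotonicity of $\theta$.

By \eqref{eq:rescaled}, the forms $tA_t^{b(t)}$ converge in norm, as $t\to0$, to $\int_0^1|w'|^2-\beta(0)f_0^2$. Writing $w=(1-s)w(0)+\bar w$ splits this limit as the sum of $g|_P$ and a positive definite form. So $\mul=0$ and $\mu=\iota$ for small $t$. Since also $d=0$ and $\theta<\pi$ for small $t$, the function $\chi$ stays there in the interval required by (P1). We may make it constant near $0$ without affecting \eqref{eq:signs}.

For $J\in\J$, the function $g(J,\dot\gamma)$ is affine and vanishes at $0$. So $\J=\J^\perp\oplus\R\,t\dot\gamma$, where $\J^\perp$ consists of the fields normal to $\gamma$, and every $J\in\J$ with a positive zero lies in $\J^\perp$. If $J(t)=0$ and $C_J=0$, then $J'(t)$ is orthogonal to the independent vectors $\dot\gamma(t)$ and $\Y(t)$. Hence $d\le n-2$.

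In the situation of (P3) we have $\mul(t_0)=n-1$, so all of $\J^\perp$ vanishes at $t_0$. As $t\to t_0$, the maps $J\mapsto J(t)/(t-t_0)$ on $\J^\perp$ converge to the isomorphism $J\mapsto J'(t_0)$ onto $\dot\gamma(t_0)^\perp$. So for $t\ne t_0$ near $t_0$ there is $J_t\in\J$ with $J_t(t)=(t-t_0)\Y(t)$. Moreover, $J_t$ converges to the field $J\in\J^\perp$ for which $J'(t_0)$ is the normal component $\Y^\perp(t_0)$ of $\Y(t_0)$. This component is timelike, so $C_{J_t}\to g(\Y^\perp(t_0),\Y^\perp(t_0))<0$. By \eqref{eq:dL},
\[
\tan\theta(t)-B(t)=(t-t_0)/C_{J_t}
\]
has the sign of $t_0-t$. This is (P3).

\smallskip
\emph{Proof that \textup{(c)} implies \textup{(b)}.}
By Lemma~\ref{lem:model}, it suffices to realize the pattern with the metric $g_0$, for which $b(t)=\arctan t$. We first construct the angle and then the coefficients $K$ and $a$. Recall that every closed subset of $[0,1]$ is the zero set of a smooth nonnegative function. Taking differences, every continuous function has the same sign, at every point, as some smooth function.

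\emph{Step 1: a smooth angle.} By (P1) and (P2), the nonempty sets $T_k=\chi^{-1}(k-\frac12)$ are points or compact intervals $T_1<\dots<T_\ell$ in $\left]0,1\right]$. Their complement in $[0,1]$ consists of intervals $G_0<\dots<G_\ell$, the last of which may be empty, and $|\chi-k|<\frac12$ on $G_k$.

Choose a smooth function $\delta_k$ with the sign of $\chi-k$, and set
\[
\theta_k=k\pi+b+\eta\delta_k,
\]
except that $\theta_0=b+\eta t\delta_0$ if $\iota=0$. For small $\eta>0$ we have $\theta_k'>0$, and $k\pi<\theta_k<k\pi+\frac\pi2$ on $\overline{G_k}\setminus\{0\}$. For $1\le k\le\ell$, choose a point $t_k\in T_k$ and a smooth $v_k\ge0$ with zero set $T_k$, and set $\rho_k(t)=k\pi+\int_{t_k}^tv_k^2$. Then
\begin{align*}
(k-1)\pi+b<\theta_{k-1}<k\pi-\tfrac\pi2<\rho_k<k\pi&\qquad\text{just to the left of }T_k,\\
k\pi<\rho_k<\theta_k<k\pi+b&\qquad\text{just to the right of }T_k.
\end{align*}
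In each of these one-sided neighborhoods choose a compact interval on which $d=0$. On it, pass from the smaller function $\theta_-$ to the larger one $\theta_+$ by $(1-\xi)\theta_-+\xi\theta_+$, where $\xi$ is a nondecreasing cutoff. The derivative of this interpolation is positive. In this way $\theta_0,\rho_1,\theta_1,\dots$ are joined into one smooth function $\hat\theta$, with the following properties:
\begin{itemize}
\item $\hat\theta$ satisfies \eqref{eq:signs} and is positive on $\left]0,1\right]$;
\item $\hat\theta(0)=0$ if $\iota=0$, and $0<\hat\theta(0)<\frac\pi2$ if $\iota=1$;
\item $\hat\theta'=v^2$ for a smooth function $v$ that vanishes on each $T_k$;
\item the zeros of $\cos\hat\theta$ are simple, and they form a finite set $\Pi$ on which $d=0$.
\end{itemize}

\emph{Step 2: making $v$ vanish at $0$ and where $d=m$.} Fix a smooth even function $\omega\ge0$ that vanishes only at $0$ and equals $1$ outside $[-1,1]$. Choose it so that $\Phi(x)=\int_0^x\omega^2$ satisfies $\Phi(1)=1$ and $\Phi(x)\le x$ for $x\ge0$.

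Let $t_0$ be $0$, or a point with $d(t_0)=m$ that lies in no $T_k$. For small $r>0$ put $\phi(t)=t_0+r\Phi((t-t_0)/r)$. This map is increasing, it is the identity for $|t-t_0|\ge r$, and $\phi(t)$ lies between $t_0$ and $t$. Replace $\hat\theta$ by $\hat\theta\circ\phi$, and $v$ by $(v\circ\phi)\,\omega((t-t_0)/r)$. The new $v$ vanishes at $t_0$.

For small $r$ the properties in Step 1 persist. This is clear by continuity, except for \eqref{eq:signs} when $\hat\theta(t_0)=b(t_0)+k\pi$. In that case (P3), or (P1) if $t_0=0$, gives
\[
\hat\theta(\phi(t))\le\hat\theta(t)<b(t)+k\pi
\]
just to the right of $t_0$, and the reverse inequalities just to the left. So \eqref{eq:signs} persists here too. We carry out this modification at each of the finitely many points $t_0$.

\emph{Step 3: the coefficients.} Put $\psi=\tan\hat\theta$ and $\psi_0=\psi(0)$. Choose smooth functions $U_1,\dots,U_m$ with the initial values of Lemma~\ref{lem:diag}, which are affine and nonconstant near each of their zeros. We prescribe their zero sets in $\left]0,1\right]$ to be
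\[
\Pi\cup\{d=m\}\quad\text{for }j=1,\qquad\qquad\{d\ge j-1\}\quad\text{for }j\ge2.
\]
Then $K_j=U_j''/U_j$ is smooth. The function $z=U_1v/\cos\hat\theta$ is also smooth. It satisfies $z(0)=0$ and $z^2=U_1^2\psi'$, and it is nonzero on $\Pi$.

We claim that $z'$ vanishes at every zero $t_0$ of $U_1$. If $t_0\notin\Pi$, both $U_1$ and $v$ vanish at $t_0$, and the claim is clear. If $t_0\in\Pi$, then $\psi$ is the sum of a nonzero multiple of $(t-t_0)^{-1}$ and a smooth function, while $U_1$ is a multiple of $t-t_0$. So $z^2=z(t_0)^2+O((t-t_0)^2)$, and $z'(t_0)=0$.

Hence $a_1=z'/U_1$ is smooth, and Lemma~\ref{lem:diag} applies to these data. The function defined by \eqref{eq:dL} equals $\ind{d=m}+\min(d,m-1)=d$. The angle $\theta$ of the model satisfies $\tan\theta=\tan\hat\theta$ off a finite set. Both angles are continuous and lie in $\left[0,\pi\right[$ near $0$, so $\theta=\hat\theta$. Theorem~\ref{thm:index} and \eqref{eq:signs} now give \eqref{eq:pattern}.
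\end{proof}

\subsection{Conjugate points in stationary and static manifolds}
We now take $\mathcal P$ to be a point and eliminate the pattern from the statement.

\begin{corollary}\label{cor:conj}
Let $n\ge3$. Two functions $\mu,\mul:\left]0,1\right]\to\N$ are the Morse index and the conjugate multiplicity along a spacelike geodesic of an $n$-dimensional stationary Lorentzian manifold if and only if:
\begin{itemize}
\item[(i)] both vanish near $0$, $\mu$ is lower semicontinuous and $\mu+\mul$ is upper semicontinuous;
\item[(ii)] $\mu(s)+\mul(s)\le\mu(t)+1$ whenever $s<t$;
\item[(iii)] $\mul\le n-1$, and each $t$ with $\mul(t)=n-1$ is isolated in the set $\{\mul>0\}$, with $\mu=\mu(t)+1$ just before $t$ and $\mu=\mu(t)+n-2$ just after $t$.
\end{itemize}
The manifold can always be chosen static, globally hyperbolic and geodesically complete.
\end{corollary}
\begin{proof}
Assume \eqref{eq:pattern}. Then $\mu+\mul=h+d+\lfloor\chi\rfloor+1$. Condition (i) follows from (P1) and the continuity of $\chi$, and (iii) follows from (P3). For $s<t$, (P2) gives $\chi(t)>\lfloor\chi(s)\rfloor-\frac12$. Hence $\lceil\chi(t)\rceil\ge\lfloor\chi(s)\rfloor$, which gives (ii).

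Conversely, assume (i)--(iii). By (i), the set $F=\{\mul>0\}$ is compact. Put $d=\mul-1$ on $F$ and $d=0$ elsewhere. By (ii), $\mu$ is bounded, and $\mu(t)\ge\mu(s)+d(s)$ for $s\in F$ and $t>s$. So $d$ has finite support, and $\kappa=\mu-h$ is nondecreasing on $F$.

We claim that $\kappa$ is lower semicontinuous and that $\bar\kappa=\kappa+\mathbf 1_F=\mu+\mul-h-d$ is upper semicontinuous. Off the support of $d$ this follows from (i). Let $d(t)>0$. For $s<t$ near $t$, (i) gives $\kappa(s)\ge\kappa(t)$ and (ii) gives $\bar\kappa(s)\le\bar\kappa(t)$. For $s>t$ near $t$, (ii) gives the first inequality and (i) gives the second. This proves the claim.

Consequently $\kappa$ is continuous on $F$. It has a constant value $j$ on each component $G$ of $\left]0,1\right]\setminus F$, and at an endpoint of $G$ in $F$ it equals $j-1$ or $j$. If $F=\emptyset$, take $\chi=-\frac14$. Otherwise $\kappa(\min F)=0$, because $h(\min F)=0$ and $\mu\ge0$. Define $\chi=\kappa$ on $F$. If $\kappa$ takes different values at two endpoints of $G$ in $F$, interpolate affinely on $G$; this happens for finitely many $G$. If instead it takes a single value $i$ at the endpoints in $F$, set on $G$
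\[
\chi=i+\tfrac14\operatorname{dist}(\cdot,F)\quad\text{if }i=j-1,\qquad
\chi=i-\tfrac14\operatorname{dist}(\cdot,F)\quad\text{if }i=j.
\]
Then $\chi$ is continuous on $[0,1]$, with $\chi\ge-\frac14$, $\lceil\chi\rceil=\kappa$ and $\chi^{-1}(\N)=F$. Condition (P1) holds, (P2) follows from the monotonicity of $\kappa$ on $F$, and (P3) follows from (iii). Now apply Theorem~\ref{thm:converse}.
\end{proof}

Let $F\subset\left]0,1\right]$ be any compact set, and let $O$ be any union of components of $\left]0,1\right]\setminus F$ other than the first. The pair $\mul=\mathbf 1_F$, $\mu=\mathbf 1_O$ satisfies (i)--(iii). So the following hold for globally hyperbolic static spacetimes of every dimension $n\ge3$.
\begin{itemize}
\item[(a)] Every compact subset of $\left]0,1\right]$ is a set of conjugate instants.
\item[(b)] The function $\mu$ need not be monotone. Its jumps can accumulate, and a conjugate point can contribute $1$, $0$ or $-1$ to the Maslov index.
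\item[(c)] A geodesic of Maslov index zero can have any finite number of conjugate points.
\item[(d)] The contribution of an isolated degenerate conjugate point need not be its signature. Take $n=3$, $F=\{\frac12\}$ and $O=\left]\frac12,1\right]$, and choose $\delta_0$ flat at $\frac12$ in Step 1. Then $\psi'(\frac12)=1$, so the signature is $0$ by \eqref{eq:signature}, while $\mu(1)=1$. The Jacobi field vanishing at $0$ and $\frac12$ has $u=0$, so this signature does not depend on $c$. Products with Euclidean spaces give the higher dimensions.
\end{itemize}

\appendix

\section{A static vacuum example}\label{app}

For real analytic metrics conjugate points do not accumulate. The other half of the conjecture fails even when the field equations are imposed. We use the analytic Cauchy problem for the Einstein equations, in the following form \cite{DR}. If $\mathfrak h$ is a real analytic semi-Riemannian metric with zero scalar curvature, then there is a unique germ along $s=0$ of a real analytic Ricci flat metric $\de s^2+\mathfrak h_s$ with $\mathfrak h_0=\mathfrak h$ and $\partial_s\mathfrak h_s|_{s=0}=0$. The local solutions fit together by uniqueness.

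\begin{proposition}
There is a four dimensional static Ricci flat Lorentzian manifold containing a spacelike geodesic, with nonconjugate endpoints, whose Maslov index is two less than its number of conjugate points counted with multiplicity.
\end{proposition}
\begin{proof}
Fix $0<c<1$ and let $a(x)=\sqrt2\sin x$. Consider $\mathfrak h=\de y^2+G$, where
\[
G=(1-a^2y^2)\,\de x^2-2cN\,\de x\,\de\tau-(1-c^2)N\,\de\tau^2.
\]
Here $N(x,y)$ is an unknown function with $N=1$ and $\partial_yN=a/c$ on $y=0$. Formulas \eqref{eq:modelform} depend only on these Cauchy data. So $\gamma(t)=(t,0,0)$, $0\le t\le3\pi/2$, has the index and the conjugate points found in Example~\ref{ex:negative}.

The scalar curvature of $\mathfrak h$ is $-\partial_y^2\log|\det G|$ plus terms of order at most two that contain no second $y$-derivative. Since
\[
|\det G|=N\big((1-c^2)(1-a^2y^2)+c^2N\big),
\]
the coefficient of $\partial_y^2N$ in it is $-(1+c^2)\ne0$ on $y=0$. By the Cauchy--Kowalevski theorem there is an analytic $N$, defined near $y=0$, for which the scalar curvature vanishes.

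Let $\de s^2+\mathfrak h_s$ be the Ricci flat extension. The translations and reflections of $\tau_1=\tau+cx/(1-c^2)$ preserve $\mathfrak h$. By uniqueness they preserve the extension, which is therefore static. The hypersurface $s=0$ is totally geodesic and contains $\gamma$. So the index form splits as the previous one plus a scalar form $\int(\xi'^2+q\xi^2)$ in the direction $\partial_s$, and $C$ does not involve $\xi$. Shorten $\gamma$ slightly, if necessary, so that its endpoints are not conjugate. By Sturm's theorem, the scalar part adds the same amount to the index and to the number of conjugate points. Their difference is therefore still two.
\end{proof}

\end{document}
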